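\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}

\newcommand{\Ff}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Ll}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Tilting Bundles and Gluing]{Tilting Bundles on Rational Surfaces
and Gluing along Exceptional Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hille and Perling that every smooth
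projective rational surface carries a tilting bundle. At each blow up we glue
the pull back of the previous bundle to a trivial bundle along the exceptional
curve. This involves no choices, and one exact sequence shows that the result
has no higher self-extensions. The same bundle has a quasi-hereditary
endomorphism algebra whose standard modules correspond to line bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sintro}

The model for all tilting bundles is Beilinson's sum of $n+1$ consecutive line
bundles on $\Pp^n$ \cite{Bei}. Orlov's description of the derived categories
of projective bundles and of blow ups \cite{Or} yields a full exceptional
sequence on each rational surface, but its members may have higher extensions
and need not be vector bundles. Hille and Perling found such sequences
consisting of line bundles \cite{HP1} and then turned them into tilting
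bundles \cite{HP2}. The purpose of this note is to obtain their theorem from
an explicit formula.

Throughout, surfaces are smooth, connected and projective over an
algebraically closed field $k$ of any characteristic, and $\cD^b(X)$ is the
bounded derived category of coherent sheaves on $X$. A set of objects
{\sl generates} $\cD^b(X)$ if it lies in no proper strictly full triangulated
subcategory. A vector bundle $T$ is a {\sl tilting bundle} if its direct
summands generate $\cD^b(X)$ and $\Ext^q(T,T)=0$ for $q>0$.

\begin{Thm}[{\cite[Theorem 1.1]{HP2}}]\label{Tmain}
Every rational surface carries a tilting bundle.
\end{Thm}

This is classical for the plane and for Hirzebruch surfaces, so the problem is
to pass from $X$ to the blow up $\pi:Y\to X$ of a point $x$, with exceptional
curve $E$. For a vector bundle $F$ on $X$ we write $F_x=F\otimes k(x)$ for its
fibre. The bundles $\pi^*F$ and $F_x\otimes\cO_Y$ have the same restriction
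$F_x\otimes\cO_E$ to $E$, so we can glue them there:
\begin{equation}\label{Edef}
\wt F:=\{\,(s,t)\in\pi^*F\oplus(F_x\otimes\cO_Y)\ :\ s|_E=t|_E\,\}.
\end{equation}

\begin{Thm}\label{Tblowup}
If $T$ is a tilting bundle on a surface $X$ and has $\cO_X$ as a direct
summand, then $\wt T$ is a tilting bundle on $Y$ and has $\cO_Y$ as a direct
summand.
\end{Thm}

The bundle obtained by iterating \eqref{Edef} also satisfies the two
refinements \cite[Theorems 1.2 and 1.3]{HP2}. For a sequence $\varepsilon$ of
objects in an abelian category, let $\cF(\varepsilon)$ be the full subcategory
of objects that have a finite filtration with factors in $\varepsilon$.

\begin{Thm}\label{Tqh}
Let $X$ be a rational surface and $T$ the bundle constructed in the proof of
Theorem \ref{Tmain}. Then $\End(T)$ is quasi-hereditary, with standard modules
$\Delta(i)=\Hom(T,L_i)$ for a full exceptional sequence of line bundles
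$\varepsilon=(L_1,\ldots,L_t)$. The functor $\Rr\Hom(T,-)$ sends $L_i$ to
$\Delta(i)$ and restricts to an equivalence
$\cF(\varepsilon)\to\cF(\Delta)$.
\end{Thm}

We know of two earlier proofs of Theorem \ref{Tmain}. The original one builds
a full exceptional sequence of line bundles, shows that $\Ext^2$ vanishes
between its members, and removes $\Ext^1$ by a double recursion of universal
extensions. Closer to this note is the recent work of Bakhtary \cite{Bak}, who
treats blow ups along smooth centres in any dimension. He also carries a
tilting bundle through one blow up at a time. In our situation he starts from
Orlov's semi-orthogonal decomposition and represents the projection of $\cO_E$
by a complex of summands of copies of $\pi^*T$. He truncates this complex,
takes a cone $K$, checks on derived fibres that $K$ is locally free, and proves
in turn that the higher extension groups of the pairs $(K,\pi^*T)$,
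$(\pi^*T,K)$ and $(K,K)$ vanish \cite[Section 3]{Bak}. With the simplest
choices $K$ is the kernel of an approximation of $\cO_E$ by copies of
$\pi^*T$. Thus it is, like $\wt T$, an elementary transformation along $E$.
Explicit tilting objects with torsion summands were given by Bodzenta
\cite{Bod} and, in a relative setting, by Bodzenta and Bondal \cite{BB}.

Both proofs begin with a generator that is not a tilting bundle and repair it
by a universal construction. The proof below has no such step. The bundle is
written down from the fibre $T_x$, it is visibly locally free, and all its
higher self-extensions are read off from the single sequence \eqref{Ekey}.
No exceptional sequences, semi-orthogonality, universal extensions or
approximations are used for Theorem \ref{Tmain}. On the other hand, we do not
recover the results of \cite{HP2} and \cite{Bak} in higher dimensions.

The tools are old. Describing bundles on a blow up by data at the centre is a
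standard method (see for instance \cite{Bu}). The local model
$\cO\oplus\cO(-E)$ of $\wt F$ is the simplest of Van den Bergh's relative
tilting bundles \cite{VdB}, and sequences like \eqref{Ekey} are familiar from
the theory of parabolic bundles. What appears to be new is the use of the
functor \eqref{Edef}, together with Proposition \ref{Pext}.

{\em Outline.}
Section \ref{Sline} collects the standard facts we need. Theorems \ref{Tmain}
and \ref{Tblowup} are proved in Section \ref{Sglue}, and a reader who wants
only the existence of tilting bundles can stop there. Section \ref{Sqh} proves
Theorem \ref{Tqh}, and Section \ref{Sex} shows what the formula gives in two
examples.

\section{Line bundles on rational surfaces}\label{Sline}

Nothing in this section is new. The proof of Theorem \ref{Tmain} quotes the
following four results.
\begin{enumerate}
\item[(a)] Every rational surface arises from $\Pp^2$ or from a Hirzebruch
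surface $\Ff_m$, $m\ge0$, by finitely many blow ups of points
\cite[Chapter 12]{Bad}.
\item[(b)] The bundles $\cO(-n),\ldots,\cO(-1),\cO$ generate $\cD^b(\Pp^n)$
\cite{Bei}.
\item[(c)] Let $p:\Ff_m\to\Pp^1$ be the ruling and $\cO(Q)$ the tautological
line bundle with $p_*\cO(Q)=\cO\oplus\cO(m)$. Then $p^*\cD^b(\Pp^1)$ and
$p^*\cD^b(\Pp^1)\otimes\cO(-Q)$ together generate $\cD^b(\Ff_m)$
\cite[Section 2]{Or}.
\item[(d)] If $\pi:Y\to X$ is the blow up of a point on a surface, then
$\Rr\pi_*\cO_Y=\cO_X$ \cite[Proposition V.3.4]{Ha}.
\end{enumerate}

We write $P$ for a fibre of $p$.

\begin{Lemma}\label{Lbase}
The direct sum of the members of
$$
(\cO(-2),\cO(-1),\cO),\quad\mbox{respectively}\quad
(\cO(-Q-P),\cO(-Q),\cO(-P),\cO),
$$
is a tilting bundle on $\Pp^2$, respectively on $\Ff_m$.
\end{Lemma}

{\sc Proof.}
Generation follows from (b) and (c). On $\Pp^2$ the bundles $\cO(a)$ with
$|a|\le2$ have no higher cohomology. On $\Ff_m$ we need the same for
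$\cO(aP+bQ)$ with $|a|,|b|\le1$. For $b=-1,0,1$ its derived direct image on
$\Pp^1$ is $0$, $\cO(a)$ and $\cO(a)\oplus\cO(a+m)$, respectively, and none of
these has higher cohomology.
\hfill$\Box$
\medskip

From now on $\pi:Y\to X$ is the blow up of a point $x$ on a surface, $\fm_x$ is
the ideal sheaf of $x$, and $E\simeq\Pp^1$ is the exceptional curve. Since
$\cO_Y(E)/\cO_Y=\cO_E(-1)$ and $\cO_Y/\cO_Y(-E)=\cO_E$, we get from (d)
\begin{equation}\label{Epush}
\Rr\pi_*\cO_Y(E)=\Rr\pi_*\cO_Y=\cO_X,\qquad \Rr\pi_*\cO_Y(-E)=\fm_x .
\end{equation}
The next lemma is the generation part of Orlov's blow up formula \cite{Or}.
We include a proof for completeness.

\begin{Lemma}\label{Lgen}
If a set of vector bundles generates $\cD^b(X)$, then their pull backs
together with $\cO_Y(-E)$ generate $\cD^b(Y)$.
\end{Lemma}

{\sc Proof.}
The subcategory $\cC$ they generate contains $\Ll\pi^*\cD^b(X)$, hence $\cO_Y$,
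hence $\cO_E$. The local Koszul resolution of $k(x)$ pulls back to a complex
$\cO\to\cO^2\to\cO$. Its second map has image $\cO(-E)$ and thus kernel
$\cO(E)$, and its first map is a section of this kernel with divisor $E$. So
$\Ll\pi^*k(x)$ has just two cohomology sheaves, $\cO_E$ and $\cO_E(-1)$, and
therefore $\cO_E(-1)\in\cC$. By (b), $\cC$ contains all coherent
$\cO_E$--modules. Taking extensions and shifts, it contains all objects with
cohomology supported on $E$. For any $G\in\cD^b(Y)$ the cone of
$\Ll\pi^*\Rr\pi_*G\to G$ is such an object, so $G\in\cC$.
\hfill$\Box$

\section{Gluing along the exceptional curve}\label{Sglue}

In this section we study the functor $F\mapsto\wt F$ of \eqref{Edef} and prove
the main theorem. The functor commutes with direct sums. The projection
$(s,t)\mapsto s$ gives an exact sequence
\begin{equation}\label{Eseq}
0\lra F_x\otimes\cO_Y(-E)\lra\wt F\lra\pi^*F\lra0,
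\end{equation}
so $\wt F$ is a vector bundle. The map $(s,t)\mapsto(s,t-s)$ gives
\begin{equation}\label{Etriv}
\wt{\cO_X}\simeq\cO_Y\oplus\cO_Y(-E).
\end{equation}

\begin{Prop}\label{Pext}
Let $F$ be a vector bundle on $X$ and put $V=F\oplus(F_x\otimes\cO_X)$. Then
$\Ext^q_Y(\wt F,\wt F)\simeq\Ext^q_X(V,V)$ for all $q>0$.
\end{Prop}

{\sc Proof.}
The inclusion $\wt F\subset\pi^*V$ is an equality outside $E$. So
$\pi_*\cEnd(\wt F)$ and $\cEnd(V)$ are two sheaves of rational endomorphisms
of $V$ that agree outside $x$. Near $x$ choose an isomorphism
$F\simeq F_x\otimes\cO_X$ that is the identity at $x$, and use the coordinates
$(s,t-s)$ on $V$. As in \eqref{Etriv}, the subsheaf $\wt F\subset\pi^*V$ becomes
$\cO^r\oplus\cO(-E)^r\subset\cO^r\oplus\cO^r$, where $r$ is the rank of $F$.
In terms of $r\times r$ blocks we obtain, using \eqref{Epush},
$$
\cEnd(\wt F)=\begin{pmatrix}\cO_Y&\cO_Y(E)\\ \cO_Y(-E)&\cO_Y\end{pmatrix},
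\qquad
\Rr\pi_*\cEnd(\wt F)=\begin{pmatrix}\cO_X&\cO_X\\ \fm_x&\cO_X\end{pmatrix}.
$$
Thus the higher direct images vanish, and on $X$ there is an exact sequence
\begin{equation}\label{Ekey}
0\lra\pi_*\cEnd(\wt F)\lra\cEnd(V)\stackrel{\rho}{\lra}\End_k(F_x)\lra0 .
\end{equation}
Its last term is a skyscraper sheaf at $x$, and $\rho$ evaluates the lower
left block at $x$.

For $g\in\End_k(F_x)$ consider the global endomorphism $(s,t)\mapsto(0,gt)$ of
$V$. In our coordinates its matrix is
$\left(\begin{smallmatrix}0&0\\ g&g\end{smallmatrix}\right)$, so $\rho$ maps
it to $g$. Hence $\rho$ is surjective on global sections, and for $q>0$
$$
H^q(Y,\cEnd(\wt F))\simeq H^q(X,\pi_*\cEnd(\wt F))\simeq H^q(X,\cEnd(V)).
$$
This is the claim.
\hfill$\Box$
\medskip

{\sc Proof} (of Theorem \ref{Tblowup}).
As $\cO_X$ is a summand of $T$, the bundle $T\oplus(T_x\otimes\cO_X)$ is a
summand of a sum of copies of $T$. So it has no higher self-extensions, and by
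Proposition \ref{Pext} neither has $\wt T$. By \eqref{Etriv}, both $\cO_Y$ and
$\cO_Y(-E)$ are summands of $\wt T$. By \eqref{Eseq}, the subcategory generated
by the summands of $\wt T$ then contains $\pi^*F$ for every summand $F$ of $T$.
It equals $\cD^b(Y)$ by Lemma \ref{Lgen}.
\hfill$\Box$
\medskip

{\sc Proof} (of Theorem \ref{Tmain}).
Write the surface as an iterated blow up as in (a). Start with the bundle of
Lemma \ref{Lbase}, which has $\cO$ as a summand, and apply Theorem
\ref{Tblowup} at each blow up.
\hfill$\Box$

\section{Quasi-hereditary algebras}\label{Sqh}

In this section we follow the filtrations \eqref{Eseq} through the induction
and deduce Theorem \ref{Tqh}. A sequence $(L_1,\ldots,L_t)$ is
{\sl exceptional} if $\Ext^*(L_i,L_i)=k$ and $\Ext^*(L_j,L_i)=0$ for $j>i$,
and {\sl full} if it generates $\cD^b(X)$.

{\sc Definition.}
A vector bundle $T$ is {\sl adapted} to a sequence of line bundles
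$(L_1,\ldots,L_t)$ if $T=T_1\oplus\ldots\oplus T_t$ and there are exact
sequences
\begin{equation}\label{Eadapt}
0\lra K_i\lra T_i\lra L_i\lra0,\qquad K_i\in\cF(L_{i+1},\ldots,L_t).
\end{equation}
In particular $T_t=L_t$.

\begin{Lemma}\label{Ladapt}
The bundle constructed in the proof of Theorem \ref{Tmain} is adapted to a
full exceptional sequence of line bundles whose last member is $\cO$.
\end{Lemma}

{\sc Proof.}
The sequences in Lemma \ref{Lbase} are full, and the computation given there
shows that they are exceptional. For them take $T_i=L_i$. Suppose now that $T$
is adapted to a full exceptional sequence $(L_1,\ldots,L_{t-1},\cO_X)$ on $X$,
and put
$$
\wt\varepsilon=(\pi^*L_1,\ldots,\pi^*L_{t-1},\cO_Y(-E),\cO_Y).
$$
This sequence is full by Lemma \ref{Lgen}. By \eqref{Epush} and the projection
formula, $\pi^*$ preserves extension groups of bundles, so in particular
$H^*(Y,\cO_Y)=H^*(X,\cO_X)=k$. For the same reason, for $i<t$,
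\begin{align*}
\Ext^*(\cO_Y(-E),\pi^*L_i)&=H^*(X,L_i)=0,\\
\Ext^*(\cO_Y,\cO_Y(-E))&=H^*(X,\fm_x)=0.
\end{align*}
So $\wt\varepsilon$ is exceptional. Finally,
$\wt T=\wt T_1\oplus\ldots\oplus\wt T_{t-1}\oplus\cO_Y(-E)\oplus\cO_Y$, and by
\eqref{Eseq} the kernel of $\wt T_i\to\pi^*T_i\to\pi^*L_i$ is an extension of
$\pi^*K_i$ by copies of $\cO_Y(-E)$. Thus $\wt T$ is adapted to
$\wt\varepsilon$.
\hfill$\Box$
\medskip

{\sc Remark.}
Up to a twist by $\cO_Y(E)$, the sequence $\wt\varepsilon$ is the standard
augmentation at the last position in the sense of \cite{HP1,HP2}. For these
sequences, formula \eqref{Edef} takes the place of the recursive universal
extensions of \cite{HP2}.

{\sc Definition} (see \cite{DR}).
Let $A$ be a finite dimensional algebra, and let $P(1),\ldots,P(t)$ be its
indecomposable projective right modules, up to isomorphism. The {\sl standard
module} $\Delta(i)$ is the quotient of $P(i)$ by the sum of the images of all
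maps $P(j)\to P(i)$ with $j>i$. The algebra is {\sl quasi-hereditary} for this
order if $A\in\cF(\Delta)$ and $\End(\Delta(i))=k$ for all $i$.

The remaining argument is the usual one, due to Dlab and Ringel \cite{DR}. It
uses the tilting theorem: if $T$ is a tilting bundle on $X$ and $A=\End(T)$,
then $\Rr\Hom(T,-)$ is an equivalence from $\cD^b(X)$ to the bounded derived
category of finitely generated right $A$--modules \cite[Section 7]{HV}.

{\sc Proof} (of Theorem \ref{Tqh}).
Let $\varepsilon=(L_1,\ldots,L_t)$ be the sequence of Lemma \ref{Ladapt}. Put
$A=\End(T)$, $H=\Hom(T,-)$ and $M_i=HL_i$. Descending induction on $i$ in
\eqref{Eadapt} gives $\Ext^q(T,L_i)=0$ for all $q>0$. So on
$\cF(\varepsilon)$ the functor $H$ coincides with the equivalence
$\Rr\Hom(T,-)$. There it is exact, fully faithful and bijective on $\Ext^1$,
and hence it is an equivalence onto $\cF(M_1,\ldots,M_t)$. In particular
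$A=HT$ is filtered by the $M_i$, and $\End(M_i)=k$. It remains to show that the
$M_i$ are the standard modules.

Since $\varepsilon$ is exceptional, \eqref{Eadapt} gives
$$
\Hom_A(HT_i,M_i)=k,\qquad \Hom_A(HT_j,M_i)=0\quad\mbox{for }j>i.
$$
Decompose the projective module $HT_i$ into indecomposables. Exactly one of
them, say $P(i)$, has a non-zero map to $M_i$. Hence $P(i)\to M_i$ is
surjective, and its kernel $N_i$ is a summand of $HK_i$. For $j>i$ we have
$\Hom_A(P(j),M_i)=0$, so $P(j)\not\simeq P(i)$ and every map $P(j)\to P(i)$
has image in $N_i$.

A module filtered by some of the $M_j$ is a quotient of a sum of copies of the
corresponding $P(j)$. Applied to $A$, this shows that there are no further
indecomposable projectives. Applied to $HK_i$, it shows that $N_i$ is a sum of
images of the $P(j)$ with $j>i$. Therefore $M_i=\Delta(i)$.
\hfill$\Box$

\section{Examples of the construction}\label{Sex}

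We end by showing where summands of higher rank come from. A splitting of
\eqref{Eseq} is the same as a map $\pi^*F\to F_x\otimes\cO_Y$ that is the
identity on $E$, or equivalently a map $F\to F_x\otimes\cO_X$ that is the
identity at $x$. So \eqref{Eseq} splits precisely when the dual of $F$ is
generated at $x$ by its global sections.

If we blow up distinct points of $\Pp^2$, with exceptional curves
$E_1,\ldots,E_n$, this condition holds at every step. The indecomposable
summands of our tilting bundle are then the pull backs of
$\cO(-2),\cO(-1),\cO$ and the line bundles $\cO(-E_1),\ldots,\cO(-E_n)$.

If instead the second point $x$ lies on $E_1$, the condition fails for
$F=\cO(-E_1)$, since every section of $\cO(E_1)$ vanishes along $E_1$. Then
$\wt F$ is a non-split extension of $\pi^*\cO(-E_1)$ by $\cO(-E)$, of the kind
met in \cite[Section 6]{HP2}. The proof in Section \ref{Sglue} never has to
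distinguish between these cases.

{\sc Remark.}
Each blow up doubles the rank, so after $n$ steps our bundle has rank
$3\cdot2^n$ or $4\cdot2^n$. As in the first example, summands may be repeated.
Omitting the repetitions leaves a tilting bundle with a Morita equivalent
endomorphism algebra.

\end{document}
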